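\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bP}{{\mathbf{P}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\diag}{{\operatorname{diag}}}
\let\al=\alpha
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
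\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Conjugately dense subgroups]{Conjugately dense subgroups,\\
 groups of Lie type, and a conjecture of Neumann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup is conjugately dense if it meets every conjugacy class. We prove
P.~M.~Neumann's conjecture on irreducible conjugately dense subgroups of
$\GL_n(k)$ for all $n$ and all locally finite fields $k$, and we solve the
corresponding problem for all simple algebraic groups over such fields. We also
show that the conjecture fails for every $n\ge2$ over all transcendental
extensions of $\QQ$ and over all fields of infinite transcendence degree.
\end{abstract}


\maketitle

\section{Introduction}   \label{sec:intro}

This paper is concerned with a problem of Peter Neumann on subgroups of linear
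groups. A subgroup $H$ of a group $G$ is called \emph{conjugately dense} if
$$G=\bigcup_{g\in G}H^g.$$
By a theorem of Jordan, a finite group has no proper subgroup of this kind. In
contrast, the triangular matrices are conjugately dense in $\GL_n(k)$ when $k$
is algebraically closed. In Problem~6.38 of the Kourovka Notebook \cite{KN},
Neumann predicted that there are almost no irreducible examples:

\begin{conjA}[Neumann]   \label{conj:N}
 Let $k$ be a field and $H\le\GL_n(k)$ an irreducible conjugately dense
 subgroup. Then one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $H=\GL_n(k)$; or
  \item[\rm(2)] $n=2$, the field $k$ is quadratically closed of
   characteristic~$2$, and $H$ is conjugate to the group of monomial matrices.
 \end{enumerate}
\end{conjA}

The problem also asks whether conjugately dense subgroups are parabolic, and
what happens in other groups of Lie type.

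Zyubin \cite{Z06} showed, by means of free products with amalgamation, that the
conjecture is not true for all fields. The positive results concern
\emph{locally finite} fields, that is, algebraic extensions of $\FF_p$. For
these, Zyubin and Levchuk \cite{ZL} found the conjugately dense subgroups of
the groups of Lie rank~1, and Zyubin \cite{Z05} proved Conjecture~\ref{conj:N}
for $n=3$. We remove the restriction on the rank.

\begin{thmA}   \label{thm:GL}
 Conjecture~\ref{conj:N} holds for all $n$ over every locally finite field.
\end{thmA}

This follows from a classification valid in all types, split or not. Here a
simple algebraic group is one with an irreducible root system, of any isogeny
type.

\begin{thmA}   \label{thm:simple}
 Let $\bG$ be a simple algebraic group defined over a locally finite field $k$
 of characteristic~$p$. Let $H$ be a proper subgroup of $G=\bG(k)$ lying in no
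 proper parabolic $k$-subgroup of $\bG$. Then $H$ is conjugately dense if and
 only if $p=2$, the field $k$ is quadratically closed, and $H=N_G(\bK)$, where
 $\bK$ is generated by a split maximal torus and the root subgroups for a set
 $\Psi$ of roots as follows:
 \begin{enumerate}
  \item[\rm(1)] $\bG$ is of type $A_1$ or $B_2$ and $\Psi=\emptyset$;
  \item[\rm(2)] $\bG$ is of type $B_n$ $(n\ge2)$ or $G_2$ and $\Psi$ consists
   of the long roots; or
  \item[\rm(3)] $\bG$ is of type $C_n$ $(n\ge2)$ and $\Psi$ consists of the
   short roots.
 \end{enumerate}
\end{thmA}

For reducible subgroups the answer depends on the size of the characteristic.

\begin{thmA}   \label{thm:parab}
 All conjugately dense subgroups of $\GL_n(\overline\FF_p)$ are parabolic if
 and only if $n\le(p-1)^2$.
\end{thmA}

Over most other fields, Conjecture~\ref{conj:N} is false in every degree:

\begin{thmA}   \label{thm:false}
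 Let $k$ be a field which either has characteristic~$0$ and is not algebraic
 over~$\QQ$, or has infinite transcendence degree over its prime field. Then
 Conjecture~\ref{conj:N} fails for $\GL_n(k)$ for every $n\ge2$.
\end{thmA}

We do not decide the conjecture for algebraic extensions of $\QQ$, nor for
fields of finite positive transcendence degree over $\FF_p$. The Suzuki and Ree
groups are not of the form $\bG(k)$ and are not considered.

Over a locally finite field, the main step is to show that a conjugately dense
subgroup has finite index in the group of rational points of its Zariski
closure. The closure is then identified by testing it against regular unipotent
elements of Levi subgroups. The classification of finite simple groups is not
used. Closed overgroups of regular unipotent elements were studied by Saxl and
Seitz \cite{SS}, and closed subgroups whose conjugates cover an algebraic group
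by Fulman and Guralnick \cite{FG}. The examples in
Theorem~\ref{thm:simple}(2) and~(3) come from Dye's covering of symplectic
groups by orthogonal groups \cite{Dy}; see also \cite{FG}.
\medskip

Section~\ref{sec:prelim} contains some facts on subgroups of maximal rank. In
Section~\ref{sec:closure} we compare a conjugately dense subgroup with its
closure, and in Section~\ref{sec:irr} we prove Theorems~\ref{thm:GL}
and~\ref{thm:simple}. Section~\ref{sec:red} deals with
Theorem~\ref{thm:parab} and an application to invariable generation. The
counterexamples for Theorem~\ref{thm:false} are constructed in
Section~\ref{sec:other}.

\section{Preliminary observations}   \label{sec:prelim}
In this section $\bG$ is a connected reductive group over an algebraically
closed field of characteristic $p>0$, with maximal torus $\bT$, root system
$\Phi$ and Weyl group $W$. Let $\bH$ be a closed subgroup containing $\bT$. By
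the Frattini argument, $\bH=\bH^\circ N_\bH(\bT)$.

If $\bH^\circ$ is reductive we write $\Psi\subseteq\Phi$ for its root system and
$W(\Psi)$ for its Weyl group. Then $\bH/\bH^\circ$ embeds into
$N_W(\Psi)/W(\Psi)$. For simple $\bG$, the subsystem $\Psi$ is closed, except
possibly in types $B_n$, $C_n$, $F_4$ with $p=2$ and in type $G_2$ with $p=3$
(see \cite[\S13]{MT}).

\begin{lem}   \label{lem:conn}
 Assume that $\bH$ is connected and contains a regular unipotent element $u$
 of~$\bG$. If $\bH$ is reductive then $\bH=\bG$. If $\bG=\GL_n$ then $\bH$ is
 parabolic.
\end{lem}

\begin{proof}
After conjugating $u$ in $\bH$, some Borel subgroup $\bB_1$ of $\bH$ contains
both $\bT$ and $u$. Let $\bB\ge\bB_1$ be a Borel subgroup of $\bG$. The
unipotent radical of $\bB_1$ is normalised by $\bT$, so is a product of root
subgroups of $\bB$. A regular unipotent element of $\bB$ has a non-trivial
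component at every simple root \cite[Prop.~5.1.3]{Ca}. So $\bH$ contains all
simple root subgroups of $\bB$, which gives both claims.
\end{proof}

We will use the following facts on unipotent classes (see \cite{LS12}). A
regular unipotent element has a single Jordan block on the natural module of
$\GL_n$, of $\Sp_{2n}$ and, for odd $p$, of $\SO_{2n+1}$. In $\SO_{2n}$ with
$n\ge4$ it has Jordan type $(2n-1,1)$ for odd $p$, and $(2n-2,2)$ for $p=2$. The
subregular class of $\SO_{2n}$ is the unique unipotent class with centralisers
of dimension $n+2$; for $p=2$ it has Jordan type $(2n-4,4)$. Finally, by
\cite{Te,La}, regular unipotent elements have order $8$, $16$, $32$ in types
$G_2$, $F_4$, $E_7$ respectively when $p=2$, and order~$9$ in type $G_2$ when
$p=3$.

Let $\bG$ be $\GL(V)$, $\Sp(V)$, or $\SO(V)$ with $\dim V\ge8$ even, and let
$\bH^\circ$ be reductive. For each $W(\Psi)$-orbit on the weights of $V$, we
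call the sum of the corresponding weight spaces a \emph{constituent} of $V$.

\begin{lem}   \label{lem:const}
 In this situation $\bH$ permutes the constituents of $V$. Assume that
 $u\in\bH$ is regular unipotent in $\bG$, and that $p$ is odd if $\bG=\SO(V)$.
 Then $\langle u\rangle$ is transitive on the constituents. In particular they
 have equal dimension and their number is a power of~$p$.
\end{lem}

\begin{proof}
The weight spaces $V_\mu$ are 1-dimensional, and the root subgroup for $\al$
maps $V_\mu$ into $V_\mu+V_{s_\al(\mu)}$. Thus the constituents are pairwise
non-isomorphic irreducible $\bH^\circ$-modules, and so $\bH$ permutes them.

The orbits of $\langle u\rangle$ give a $u$-stable direct decomposition of $V$.
If $u$ has only one Jordan block, there is only one orbit. Otherwise $u$ has
type $(2n-1,1)$ in $\SO(V)$. If there were two orbits, $u$ would stabilise a
1-dimensional constituent $V_\mu$. It would then also stabilise $V_{-\mu}$, the
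only constituent not orthogonal to $V_\mu$. This gives at least three orbits,
which is impossible.
\end{proof}

Return to arbitrary $\bG$, with $\bH^\circ$ reductive. For a parabolic
subsystem $\Sigma\subseteq\Phi$ let $\bL_\Sigma\ge\bT$ be the corresponding Levi
subgroup. We say that $\Sigma$ is \emph{attained} if $\bH$ contains a regular
unipotent element of $\bL_\Sigma$. The group $\bH^\circ\cap\bL_\Sigma$ is the
centraliser of a torus in $\bH^\circ$, so it is connected reductive, with root
system $\Psi\cap\Sigma$.

Neither $\Psi$ nor the set of attained subsystems changes if we replace $\bH$ by
its image in the adjoint group of $\bG$, or by the preimage of the latter in
another group with the same adjoint group. So in classical types we are free to
use the natural module.

\begin{cor}   \label{cor:typeA}
 If $\Sigma$ is attained and of type $A_{r-1}$ with $p\nmid r$, then
 $\Sigma\subseteq\Psi$.
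\end{cor}

\begin{proof}
Transfer $\bH\cap\bL_\Sigma$ to $\GL_r$. By Lemma~\ref{lem:const} the number of
constituents is a power of $p$ dividing $r$, so equals~1. A transitive group
generated by transpositions is the full symmetric group, whence
$\Psi\cap\Sigma=\Sigma$.
\end{proof}

\section{The closure of a conjugately dense subgroup}   \label{sec:closure}
For finite fields, Theorems~\ref{thm:GL} and~\ref{thm:simple} follow from
Jordan's theorem. So from here to the end of Section~\ref{sec:red}, $k$ is an
infinite locally finite field of characteristic $p$, and $\bG$ is a connected
reductive group defined over $k$. We identify algebraic groups with their
groups of $\overline\FF_p$-points, which are locally finite, and set
$G:=\bG(k)$.

The $k$-points of any connected $k$-group are dense in it
\cite[Cor.~18.3]{Bo}. Moreover, $\bG$ is defined over a finite subfield of $k$.
By Lang's theorem, any conjugacy class of elements or closed subgroups of $\bG$
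which is stable under the corresponding Frobenius map has a member defined
over~$k$. We fix a maximal torus and a Borel subgroup $\bT\le\bB$ defined over
$k$, and set $T:=\bT(k)$.

\subsection{Finite index}
For a prime $\ell$ let $T_{\ell'}$ be the group of elements of $T$ of order
prime to $\ell$.

\begin{prop}   \label{prop:torus}
 Let $H\le G$ be conjugately dense. Then some $G$-conjugate of $H$ contains a
 subgroup of finite index in $T$.
\end{prop}

\begin{proof}
We may assume that $\bG\le\GL_d$ is not a torus. The sum $\gamma$ of the
positive coroots is a cocharacter of $\bT$ defined over $k$. It is orthogonal
to no root and fixed by no element $w\ne1$ of $W$. Hence
$C_\bG(\gamma(\zeta))=\bT$ whenever $\zeta$ has sufficiently large prime order
(see \cite[Thm~14.2]{MT}). By Zsigmondy's theorem, $k^\times$ has elements of
infinitely many prime orders. So for infinitely many primes $\ell>d$ there is
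$s_\ell\in T$ of order $\ell$ with $C_\bG(s_\ell)=\bT$.

We claim that \emph{if $s_\ell\in H$ then $H\cap T_{\ell'}$ has finite index in
$T_{\ell'}$}. As $\ell>d$ and $\ell\ne p$, the finite $\ell$-subgroups of $\bG$
are abelian of rank at most $d$. Let $E$ be an elementary abelian
$\ell$-subgroup of $H$ of largest order. If $x\in H$ has order $\ell$, then $E$
contains all elements of order $\ell$ in some Sylow $\ell$-subgroup of the
finite group $\langle E,x\rangle$. So $x$ is $H$-conjugate to an element of $E$.
In particular we may choose $E$ to contain $s_\ell$, and then $E\le\bT$.

Let $t\in T_{\ell'}$, and take $g\in G$ with $(s_\ell t)^g\in H$. Both
$s_\ell^g$ and $t^g$ are powers of this element, so lie in $H$. Multiplying $g$
by an element of $H$ we can arrange that $s_\ell^g\in E$. Then
$\bT\le C_\bG(s_\ell^g)=\bT^g$, so $g$ normalises $\bT$ and
$t^g\in H\cap T_{\ell'}$. Thus $T_{\ell'}$ is covered by the finitely many
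$N_G(\bT)$-conjugates of $H\cap T_{\ell'}$. These all have the same index, and
in any finite covering of a group by subgroups some member has finite index
\cite{Ne}. This proves the claim.

Now fix one such prime $\ell$ and conjugate $H$ so that $s_\ell\in H$. Choose a
second such prime $r\ne\ell$ not dividing $|T_{\ell'}:H\cap T_{\ell'}|$. Then
$s_r\in H$, so the claim applies to $r$ as well. As $T=T_{\ell'}T_{r'}$ we are
done.
\end{proof}

The counting argument in the next proof is of the kind used by Hrushovski and
Pillay \cite{HP}.

\begin{thm}   \label{thm:index}
 Let $H\le G$ be conjugately dense, with Zariski closure $\bH$. Then $\bH$
 contains a $G$-conjugate of $\bT$, and $H$ has finite index in $\bH(k)$. If
 $k=\overline\FF_p$ then $H=\bH$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:torus} we may assume there is $e\ge1$ with $t^e\in H$
for all $t\in T$. Then $\bT\le\bH$. The group
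$\bK:=\langle\bT^h\mid h\in H\rangle$ is closed and connected, and equals
$\bT^{h_1}\cdots\bT^{h_m}$ for suitable $h_i\in H$ \cite[Prop.~1.16]{MT}. It is
normal in $\bH$, so $\bH=\bK N_\bH(\bT)$ and $\bK=\bH^\circ$. The morphism
$$\varphi:\bT^m\longrightarrow\bK,\qquad
  (t_1,\ldots,t_m)\mapsto(t_1^e)^{h_1}\cdots(t_m^e)^{h_m},$$
is surjective, is defined over a finite subfield $k_0$ of $k$, and maps
$k$-points into $H$. For $k=\overline\FF_p$ this gives $\bK\le H$, so $H$ is
closed.

In general, set $D:=\dim\bT^m$. There is a dense open subset $O\subseteq\bT^m$
such that all non-empty fibres of $\varphi|_O$ have dimension $D-\dim\bK$. An
affine variety of dimension $j$ and bounded degree has $O(q^j)$ points over
$\FF_q$ \cite[Lemma~1]{LW}. So there are constants $c_1,c_2,c_3>0$ with the
following properties for all large $q$ with $k_0\subseteq\FF_q\subset k$. The
set $O$ has at least $c_1q^D$ points over $\FF_q$, each fibre contains at most
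$c_2q^{D-\dim\bK}$ of them, and $|\bK(\FF_q)|\le c_3q^{\dim\bK}$. Therefore
$$|\bK(\FF_q):H\cap\bK(\FF_q)|\le c_2c_3/c_1.$$
As $\bK(k)$ is the directed union of these groups, the same bound holds for the
index of $H\cap\bK$ in $\bK(k)$.
\end{proof}

\subsection{Regular unipotent elements of Levi subgroups}
Here a Levi subgroup defined over $k$ need not lie in a proper parabolic
subgroup defined over $k$.

\begin{prop}   \label{prop:test}
 Let $H\le G$ be conjugately dense with closure $\bH\ge\bT$, and let $\bL$ be a
 Levi subgroup of $\bG$ defined over $k$.
 \begin{enumerate}[\rm(a)]
  \item The group $\bH$ contains a regular unipotent element of some
   $\bG$-conjugate of $\bL$ containing $\bT$.
  \item If $\bL$ is a maximal torus, then $\bH^\circ$ contains a $G$-conjugate
   of $\bL$.
 \end{enumerate}
\end{prop}

\begin{proof}
Set $m:=|\bH:\bH^\circ|$ and $\bZ:=Z(\bL)^\circ$. An element of $\bZ$ which
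separates the weights of $\bZ$ on a faithful $\bG$-module has centraliser
$C_\bG(\bZ)=\bL$. As $\bZ(k)$ is dense in $\bZ$, there is $s\in\bZ(k)$ with
$C_\bG(s^m)=\bL$. Let $u\in\bL(k)$ be regular unipotent in $\bL$ and choose
$g\in G$ with $(su)^g\in H$. Then $s^g,u^g\in H$. The semisimple element
$(s^m)^g$ lies in $\bH^\circ$, hence in a maximal torus $\bS$ of $\bH^\circ$,
and $\bS\le\bL^g$. This shows~(b). Conjugating $\bS$ to $\bT$ inside $\bH^\circ$
we obtain~(a).
\end{proof}

\begin{cor}   \label{cor:attained}
 Assume in addition that $\bG$ is simple and $\bH^\circ$ is reductive. Then
 every $W$-class of parabolic subsystems which is stable under the automorphisms
 of the Dynkin diagram has an attained member.
\end{cor}

\begin{proof}
The corresponding class of Levi subgroups is stable under the Frobenius map, so
has a member defined over $k$.
\end{proof}

\section{Irreducible subgroups in groups of Lie type}   \label{sec:irr}
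In the first two subsections $\bG$ is simple and $H\le G$ is conjugately dense.
We assume that its closure $\bH\ge\bT$ has reductive identity component, with
root system $\Psi\ne\Phi$. Since $\bH$ contains a regular unipotent element,
$p$ divides $|\bH:\bH^\circ|$ by Lemma~\ref{lem:conn}.

\subsection{Classical types}

\begin{prop}   \label{prop:class}
 If $\bG$ is of classical type, then $p=2$ and $\Psi$ is as in
 Theorem~\ref{thm:simple}.
\end{prop}

\begin{proof}
First let $\bG$ be of type $B_n$ with $n\ge3$. If $p=2$, there is an isogeny to
$\Sp_{2n}$ which is bijective on $k$-points and interchanges long and short
roots. So this case reduces to type $C_n$. If $p$ is odd, $\Psi$ contains a
short root by Corollaries~\ref{cor:attained} and~\ref{cor:typeA}. Being closed,
$\Psi$ has a unique component containing short roots, of type $B_m$ say. Then
$\bH$ stabilises the corresponding non-degenerate $(2m+1)$-dimensional subspace
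of the natural module, and its orthogonal complement. As a regular unipotent
element has only one Jordan block, $m=n$, contrary to $\Psi\ne\Phi$.

Next let $\bG$ be of type $A_{n-1}$ or $C_n$ with $n\ge2$, or of type $D_n$ with
$n\ge4$ and $p$ odd. We work in $\GL(V)$, $\Sp(V)$ or $\SO(V)$. By
Lemma~\ref{lem:const} the constituents $V_1,\ldots,V_t$ have a common dimension
$m$, and $t$ is a power of $p$. If $t=1$, the reflection group $W(\Psi)$ is
transitive on the weights of $V$. Since $\Psi\ne\Phi$, this forces $\Psi$ to be
the set of short roots in type $C_n$. This set is not closed, so $p=2$.

Assume $t>1$. In type $D_n$ the number $t$ is odd and divides $2n$, so $n\ge5$.
In all cases Corollary~\ref{cor:attained} now gives an attained subsystem of
type $A_{n-2}$, $C_{n-1}$ or $D_{n-1}$ respectively. That is, there is a
$\bT$-stable decomposition $V=V'\oplus V''$, with $\dim V''=1$ in type $A$ and
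$\dim V''=2$ otherwise, and an element $u\in\bH$ which is trivial on $V''$ and
regular unipotent in the classical group of $V'$. By Lemma~\ref{lem:const}
applied to $V'$, the group $\langle u\rangle$ is transitive on the non-zero
subspaces $V_i\cap V'$.

Say $V_1\cap V''\ne0$. Then $u$ stabilises $V_1$. If $V_1\cap V'\ne0$, it
follows that $V'<V_1$, so $m>\frac12\dim V$, a contradiction. Hence
$V_1\le V''$. So each constituent lies in $V'$ or in $V''$, and the number of
those in $V'$ is also a power of $p$. If $m=\dim V''$, then $n$ and $n-1$ are
powers of $p$. Otherwise $2n$ and $2n-2$ are powers of $p$. Either way $n=p=2$.
We obtain $\Psi=\emptyset$ in type $A_1$, while in type $C_2=B_2$ the set $\Psi$
is empty or consists of the long roots.

It remains to exclude type $D_n$ with $n\ge4$ and $p=2$. We apply
Corollaries~\ref{cor:attained} and~\ref{cor:typeA} to the Levi subgroup $\GL_n$
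if $n$ is odd, and to $\GL_{n-1}\times\GL_1$ if $n$ is even. (For $n=4$, note
that all subsystems of type $A_2$ are conjugate.) It follows that $\bH^\circ$ is
one of
$$\GL_{n-1}\times\GL_1,\qquad\SO_{2n-2}\times\SO_2,\qquad\GL_n.$$
For $n=4$ a graph automorphism takes the third case to the second. In the first
two cases there are exactly two constituents of dimension~1, so $\bH$ stabilises
a direct decomposition of $V$ with a summand of dimension~2. But the subregular
class meets $G$, hence $H$, and its Jordan type $(2n-4,4)$ does not allow this.

So let $\bH^\circ=\GL_n$ with $n\ge5$. As above there is $u\in\bH$ which is
trivial on $V''$ and regular in $\SO(V')$. It stabilises both constituents, so
decomposes $V'$ into two summands of dimension $n-1$. This contradicts its
Jordan type $(2n-4,2)$ on $V'$.
\end{proof}

\subsection{Exceptional types}
In Table~\ref{tab:max} we list the disconnected maximal closed subgroups $\bM$
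of maximal rank in types $F_4$ and $E_n$, in the form
$\bM^\circ.(\bM/\bM^\circ)$; see \cite{LS04} or \cite[\S19]{MT}. A tilde
indicates short roots.

\begin{table}[htbp]
\caption{Disconnected maximal subgroups of maximal rank}   \label{tab:max}
$\begin{array}{c|l}
 \bG& \bM\\
\hline
 F_4& D_4.S_3,\quad \tilde D_4.S_3\ (p=2),\quad A_2\tilde A_2.2\\
 E_6& A_2^3.S_3,\quad D_4T_2.S_3,\quad \bT.W\\
 E_7& A_7.2,\quad A_2A_5.2,\quad E_6T_1.2,\quad A_1^3D_4.S_3,\quad
      A_1^7.\GL_3(2),\quad \bT.W\\
 E_8& A_8.2,\quad A_2E_6.2,\quad A_4^2.4,\quad D_4^2.(S_3\times2),\\
    & A_2^4.\GL_2(3),\quad A_1^8.\mathrm{AGL}_3(2),\quad \bT.W\\
\end{array}$
\end{table}

\begin{prop}   \label{prop:exc}
 If $\bG$ is of exceptional type, then it is of type $G_2$, $p=2$, and $\Psi$
 consists of the long roots.
\end{prop}

\begin{proof}
In type $G_2$, the group $N_W(\Psi)/W(\Psi)$ is dihedral of order~12 for
$\Psi=\emptyset$, trivial for $\Psi=A_1\tilde A_1$, and of order~2 otherwise.
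If $p$ is odd, then $p=3$ and $\Psi=\emptyset$, so $\bH$ has no element of
order~9. Thus $p=2$ and $\bH$ has an element of order~8, which leaves only the
long subsystem $A_2$.

In the other types let $\bM$ be a maximal closed subgroup containing $\bH$. If
$\bM$ were parabolic, its Levi factor containing $\bT$ would contain
$\bH^\circ$ and $N_\bH(\bT)$, hence $\bH$. This contradicts
Lemma~\ref{lem:conn}. So $\bM^\circ$ is reductive, and by the same lemma $p$
divides $|\bM:\bM^\circ|$. We go through Table~\ref{tab:max}, using
Corollaries~\ref{cor:attained} and~\ref{cor:typeA} to find subsystems of $\Psi$.

In type $F_4$ we find $A_1$ and $\tilde A_1$ if $p\ne2$, and $A_2$ and
$\tilde A_2$ if $p=2$. So $\Psi$ has roots of both lengths, whence
$\bM=A_2\tilde A_2.2$ and $p=2$. This group has no element of order~16.

In type $E_6$ we find $A_4$ or $A_5$, which excludes all entries.

In type $E_7$ with $p=7$ we find $A_5$, which excludes both entries whose
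component group has order divisible by~7. For $p\ne7$ we find $A_6$, whence
$\bM=A_7.2$ and $p=2$. This group has no element of order~32.

In type $E_8$ we find $A_6$ or $A_7$, whence $\bM=A_8.2$ and $p=2$. Some
subsystem $\Sigma$ of type $E_7$ is attained, so there is
$u\in\bM\cap\bL_\Sigma$ of order~32. But $u^2$ lies in
$\bM^\circ\cap\bL_\Sigma$, a proper Levi subgroup of $A_8$, and thus has order
at most~8. This contradiction completes the proof.
\end{proof}

\subsection{The classification}

\begin{prop}   \label{prop:exist}
 Let $p=2$ and let $k$ be quadratically closed. Then the groups $N_G(\bK)$ in
 Theorem~\ref{thm:simple} are conjugately dense.
\end{prop}

\begin{proof}
For $p=2$ all isogenies between groups of types $B_n$ and $C_n$ are bijective.
So it suffices to treat the orthogonal group in $\Sp_{2n}(k)$ for $n\ge1$, the
group $\SL_3(k).2$ in $G_2(k)$, and the monomial group in $\Sp_4(k)$.

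The first case is due to Dye \cite{Dy}. Let $g\in\Sp(V)$, where $V=k^{2n}$, and
let $Q$ be a quadratic form polarising to the symplectic form. Then
$Q\circ g+Q=f^2$ for a linear form $f$. As $f$ vanishes on $\ker(g-1)$, we have
$f=f_1\circ(g-1)$ for some linear form $f_1$, and $g$ fixes $Q+f_1^2$. Since $k$
is quadratically closed, all these quadratic forms are hyperbolic, hence
conjugate under $\Sp(V)$.

Next embed $G_2$ into $\Sp_6$. There is a unique $\bT$-invariant quadratic form
$Q$ polarising to the symplectic form. It is fixed by the maximal subgroup
$\SL_3.2$ but not by $G_2$. So its orbit under $G_2(q)$ has length
$q^3(q^3+1)/2$, and hence consists of all hyperbolic forms over $\FF_q$ with the
given polarisation. By the previous paragraph any $g\in G_2(k)$ fixes such a
form, for a suitable subfield $\FF_q\subset k$.

Finally let $g=su$ be the Jordan decomposition of $g\in\Sp_4(k)$. The eigenvalues
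of $s$ are obtained by solving quadratic equations, so we may take $s$ diagonal.
If $s\ne1$, its centraliser is $T$, $\GL_2(k)$ or $\Sp_2(k)\times k^\times$, and
in it $u$ is conjugate to a permutation matrix. Let $s=1$. The algebraic group
$\Sp_4$ has five unipotent classes, with centralisers having at most two
components (see \cite{LS12}). As $k$ has no quadratic extension, each of them
meets $\Sp_4(k)$ in a single class. They are represented by the permutations
$$1,\quad(e_1f_1),\quad(e_1e_2)(f_1f_2),\quad(e_1f_1)(e_2f_2),\quad
  (e_1e_2f_1f_2)$$
of a symplectic basis.
\end{proof}

For a simple algebraic $k$-group $\bK$ let $\bK(k)^+$ be the subgroup generated
by the unipotent elements of $\bK(k)$. It is a directed union of finite
quasi-simple groups of unbounded order, so has no proper subgroup of finite
index. The quotient $\bK(k)/\bK(k)^+$ is abelian, and trivial if $\bK$ is simply
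connected (see \cite[\S24]{MT}).

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
One direction is Proposition~\ref{prop:exist}. For the other, let $H$ be
conjugately dense with closure $\bH$, and set $\bK:=\bH^\circ$. Both groups are
defined over $k$. By Theorem~\ref{thm:index} we may assume $\bT\le\bK$, and $H$
has finite index in $\bH(k)$.

By Borel--Tits \cite{BT}, the normaliser of a non-trivial connected unipotent
$k$-subgroup lies in a proper parabolic $k$-subgroup. Hence $\bK$ is reductive.
If $\bK=\bG$, then $H$ contains $G^+$ and so is normal in $G$. Being conjugately
dense it equals $G$, which was excluded.

Propositions~\ref{prop:class} and~\ref{prop:exc} now show that $p=2$ and that
$\Psi$ is as listed. In these types $\bT$ is split and $\Psi$ is $W$-stable. We
claim $\bH=N_\bG(\bK)$. This is clear when $|W:W(\Psi)|=2$, as $\bH\ne\bK$.
Otherwise $\bK=\bT$ in type $B_2$. Here subsystems $A_1$ and $\tilde A_1$ are
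attained, so $\bH/\bT$ contains a long and a short reflection, and these
generate $W$.

Suppose $k$ has a quadratic extension, and let $\al\in\Phi\setminus\Psi$. Then
$\bL_{\{\pm\al\}}$ has a maximal $k$-torus on whose characters the Galois group
acts through a reflection conjugate to $s_\al$. By
Proposition~\ref{prop:test}(b), a $G$-conjugate of this torus lies in $\bK$.
But $\bK$ is split, so the Galois group acts on any of its maximal $k$-tori
through $W(\Psi)$. This normal subgroup of $W$ does not contain $s_\al$. Thus $k$
is quadratically closed.

As $H$ meets every component of $\bH$, it remains to see that $\bK(k)\le H$. If
$\Psi\ne\emptyset$, then $\bK$ is $\SL_3$ or of type $D_n$, and the map from its
simply connected cover is bijective. So $\bK(k)$ has no proper subgroup of
finite index. If $\bK=\bT$, let $t\in T$. A conjugate of $t$ in $H$ has odd
order, so lies in $\bT$ and therefore equals $t^w$ for some $w\in W$. Since $H$
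maps onto $W$ we get $t\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
We may assume $n\ge2$. A conjugately dense subgroup of $\GL_n(k)$ contains the
centre, and its image in $\PGL_n(k)$ is conjugately dense. If it is irreducible,
this image lies in no proper parabolic $k$-subgroup. Now apply
Theorem~\ref{thm:simple}.
\end{proof}

\section{Reducible subgroups}   \label{sec:red}

\subsection{General linear groups}

\begin{prop}   \label{prop:small n}
 If $n\le(p-1)^2$, then every conjugately dense subgroup $H$ of $\GL_n(k)$ has
 finite index in a parabolic subgroup, and its closure is parabolic.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:index} we may assume that the closure $\bH$ contains the
diagonal torus $\bT$, and it suffices to show that $\bH$ is parabolic. Let $\bP$
be the stabiliser of an $\bH$-composition series of the natural module $V$, and
let $U$ be one of its factors. The image of $\bH$ in $\GL(U)$ has reductive
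identity component, and contains a maximal torus and a regular unipotent
element. By Lemma~\ref{lem:const} the number $t$ of constituents of $U$ is a
power of $p$.

Write $n=n_1+\cdots+n_r$ with $r<p$ and all $n_i<p$. By
Proposition~\ref{prop:test}(a), $\bH$ contains a regular unipotent element $u$
of a Levi subgroup $\bL\cong\prod_i\GL_{n_i}$ containing $\bT$. Since
$(u-1)^{p-1}=0$, the element $u$ cannot permute $p$ independent non-zero
subspaces of $U$ cyclically. So each constituent of $U$ is stable under
$Z(\bL)\langle u\rangle$. For this group, $V$ is a direct sum of $r$ uniserial
modules with distinct $Z(\bL)$-weights. Hence $U$ has at most $r$ indecomposable
summands. We get $t\le r<p$, that is, $t=1$.

As this holds for every $U$, the image of $\bH^\circ$ in $\bP/R_u(\bP)$ contains
all root subgroups, so is the whole group. Comparing Weyl groups gives
$N_\bH(\bT)\le N_\bP(\bT)\le\bH^\circ$. Thus $\bH$ is connected, and
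Lemma~\ref{lem:conn} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parab}]
For $n\le(p-1)^2$ combine Proposition~\ref{prop:small n} with the last assertion
of Theorem~\ref{thm:index}. Now let $n>(p-1)^2$, and let $H$ be the stabiliser of
a set of $p$ independent lines. It is disconnected, so not parabolic. Any
$g\in\GL_n(\overline\FF_p)$ has at least $p$ Jordan blocks, or a block of size
at least $p$. In the first case $g$ fixes $p$ independent lines. In the second
it acts with a single Jordan block on some $p$-dimensional subspace. There it is
similar to a scalar multiple of the permutation matrix of a $p$-cycle. So in
both cases $g$ is conjugate into $H$.
\end{proof}

The index in Proposition~\ref{prop:small n} can be larger than~1:

\begin{exmp}
 Let $p\ne11$ and let $k$ be the union of the fields $\FF_{p^m}$ with
 $11\nmid m$. There is an epimorphism $\chi:k^\times\to\ZZ/11\ZZ$, and every
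 polynomial of degree~8 splits over $k$. Let $H<\GL_8(k)$ be the group of upper
 triangular matrices $(b_{ij})$ with $\chi(b_{11}b_{22})=\chi(b_{33}b_{44})$.
 Among any eight residues modulo~11 there are two disjoint pairs with the same
 sum. Indeed, either there are two disjoint pairs of equal residues, or there
 are six distinct residues, which have 15 pairwise sums. As a matrix can be
 triangularised with its eigenvalues in any order, $H$ is conjugately dense. It
 has index~11 in a Borel subgroup.
\end{exmp}

\subsection{Invariable generation}
A group is \emph{invariably generated} if it has no proper conjugately dense
subgroup. For infinite groups this notion was studied by Wiegold \cite{Wi} and
by Kantor, Lubotzky and Shalev \cite{KLS}.

\begin{prop}   \label{prop:parab}
 Let $\bP\le\bG$ be a parabolic $k$-subgroup. Then $\bP(k)$ is conjugately dense
 in $G$ if and only if $\bP$ contains a $G$-conjugate of every maximal $k$-torus
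 of $\bG$.
\end{prop}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:test}(b). Conversely, let
$g=su\in G$ and $\bC:=C_\bG(s)^\circ$, so that $s,u\in\bC$. After conjugating $g$
we may assume that $\bP$ contains a maximal $k$-torus of $\bC$. Then $\bP\cap\bC$
is a parabolic $k$-subgroup of $\bC$ containing $s$. For all large enough finite
subfields $\FF_q\subset k$ it contains a Sylow $p$-subgroup of $\bC(\FF_q)$, and
thus a $\bC(k)$-conjugate of $u$.
\end{proof}

\begin{cor}
 \begin{enumerate}[\rm(a)]
  \item Let $\bG$ be simple. Then $G$ fails to be invariably generated precisely
   when a proper parabolic $k$-subgroup contains a $G$-conjugate of every
   maximal $k$-torus, or when $p=2$, $k$ is quadratically closed and $\bG$ is of
   type $A_1$, $B_n$, $C_n$ or $G_2$.
  \item The group $\GL_n(k)$ is invariably generated if and only if for every
   $0<d<n$ one can write $n$ as a sum of degrees of finite extensions of $k$
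   with no subsum equal to $d$.
 \end{enumerate}
\end{cor}

\begin{proof}
Part~(a) follows from Theorem~\ref{thm:simple} and
Proposition~\ref{prop:parab}. For~(b) use Theorem~\ref{thm:GL} instead. The
maximal $k$-tori of $\GL_n$ correspond to the sums in question, and the
dimensions of their invariant $k$-subspaces are the subsums. In case~(2) of
Conjecture~\ref{conj:N} the condition fails for $d=1$, as it should.
\end{proof}

\section{On Conjecture~\ref{conj:N} over other fields}   \label{sec:other}
Here we prove Theorem~\ref{thm:false}. Throughout, $n\ge2$. We write $E$ for the
matrix unit with entry~1 at position $(n,1)$, and
$\delta(t):=\diag(t,1,\ldots,1,t^{-1})$. For any matrix $A$,
\begin{equation}   \label{eq:lead}
 A^{\delta(t)}=t^2A_{n1}E+(\text{terms of lower degree in }t).
\end{equation}
If $A$ is not scalar and $i\ne j$, then $(A^y)_{ij}\ne0$ for all $y$ in a dense
open subset of $\GL_n$.

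\subsection{Infinite transcendence degree}
The next lemma expresses the known fact that $\PGL_n$ has no identities with
constants (see \cite{To}). We include the short proof.

\begin{lem}   \label{lem:free}
 Let $K$ be an infinite field and $X$ a matrix whose entries are algebraically
 independent over $K$. Then $\PGL_n(K)$ and $\PGL_n(K)^X$ generate their free
 product.
\end{lem}

\begin{proof}
Let $w=a_0b_1^Xa_1\cdots b_m^Xa_m$ with $m\ge1$ and $a_i,b_i\in\GL_n(K)$, where
$b_1,\ldots,b_m$ and $a_1,\ldots,a_{m-1}$ are not scalar. It suffices to find a
specialisation of $X$ for which $w$ is not scalar. Choose $y,z\in\GL_n(K)$ such
that $(b_i^y)_{n1}\ne0$ for all $i$ and $(za_iz^{-1})_{1n}\ne0$ for $0<i<m$.
Substitute $y\delta(t)z$ for $X$. By~\eqref{eq:lead} and the identity
$EAE=A_{1n}E$, the coefficient of $t^{2m}$ in $w$ is a non-zero multiple of
$a_0E^za_m$, which has rank~1.
\end{proof}

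\begin{prop}   \label{prop:trdeg}
 If $k$ has infinite transcendence degree over its prime field $\FF$, then
 $\GL_n(k)$ has a proper conjugately dense subgroup which is Zariski dense.
\end{prop}

\begin{proof}
The transcendence degree equals $\kappa:=|k|$. List the elements of $\PGL_n(k)$
as $g_\al$, $\al<\kappa$. We define increasing chains of subfields $k_\al$ and
subgroups $H_\al\le\PGL_n(k_\al)$. Start with $k_0:=\FF(t_1,t_2)$ and
$H_0:=\PGL_n(\FF(t_1))$, for algebraically independent $t_1,t_2\in k$, and take
unions at limit ordinals. Given $k_\al$, adjoin the entries of a representative
of $g_\al$ to obtain a field $K$. Its transcendence degree is less than
$\kappa$, so there is $X\in\GL_n(k)$ as in Lemma~\ref{lem:free}. Set
$$k_{\al+1}:=K(X_{ij}\mid 1\le i,j\le n),\qquad
  H_{\al+1}:=\langle H_\al,g_\al^X\rangle.$$
By the lemma, $H_{\al+1}\cap\PGL_n(K)=H_\al$. So the union of the $H_\al$ meets
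$\PGL_n(k_0)$ in $H_0$, and hence is proper. Its preimage in $\GL_n(k)$ is as
required.
\end{proof}

\subsection{Characteristic zero}
Let $k$ have characteristic~0 and be transcendental over $\QQ$. Then its
algebraic closure $\bar k$ has a non-archimedean absolute value which is trivial
on $\QQ$ but not on $k$. For a matrix $A$ let $\|A\|$ be the largest absolute
value of an entry.

Consider a sum $a(m)=\sum_\la P_\la(m)\la^m$ over a finite non-empty set of
non-zero \emph{bases} $\la$, with non-zero polynomials $P_\la$. We call it
\emph{non-degenerate} if no quotient of two distinct bases is a root of unity. By
the Skolem--Mahler--Lech theorem \cite{Le}, a non-degenerate sum over a field of
characteristic~0 vanishes for only finitely many integers $m\ge0$.

\begin{lem}   \label{lem:SML}
 Let $a(m)$ be a non-degenerate sum over $\bar k$, and $R:=\max|\la|$. Then
 there is $c>0$ with $|a(m)|\ge cR^m$ for all large $m$.
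\end{lem}

\begin{proof}
We may assume $R=1$. Polynomials are bounded on $\ZZ$, so the terms with
$|\la|<1$ tend to zero and can be dropped. By treating the residue classes of
$m$ modulo a suitable integer separately, we may further assume that the residues
of two bases are equal whenever their quotient is a root of unity.

Choose one base $\mu$ for each residue that occurs, and let $b_\mu(m)$ be the sum
of the terms $P_\la(m)(\la/\mu)^m$ with $|\la-\mu|<1$. Let $\Delta$ be the
difference operator and $c_{\mu j}:=(\Delta^jb_\mu)(0)$. Newton's formula gives
$$a(m)=\sum_\mu\mu^m\sum_{j\ge0}c_{\mu j}\binom{m}{j}.$$
The function $b_\mu$ lies in a finite-dimensional $\Delta$-stable space on which
the eigenvalues $\la/\mu-1$ of $\Delta$ have absolute value less than~1. So
$c_{\mu j}\to0$ as $j\to\infty$. Let $c_0\ne0$ be one of the $c_{\mu j}$ of
largest absolute value. Then the reduction of $a(m)/c_0$ is a non-degenerate sum
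over the residue field, which has characteristic~0. Hence $|a(m)|=|c_0|$ for all
but finitely many $m$.
\end{proof}

\begin{lem}   \label{lem:contract}
 Every $g\in\GL_n(k)$ has a conjugate $h$ with the following property: each
 non-scalar power of $h$ has a scalar multiple $A$ with $\|A-E\|<1$.
\end{lem}

\begin{proof}
It is enough to find $y\in\GL_n(k)$ and $c>0$ such that
\begin{equation}   \label{eq:bound}
 |(y^{-1}g^my)_{n1}|\ge c\|g^m\|
\end{equation}
whenever $g^m$ is not scalar. Indeed, by~\eqref{eq:lead} we can then take
$h=g^{y\delta(t)}$ with $|t|$ large. If some power $g^m$ with $m\ne0$ is scalar,
there are only finitely many conditions, and a general $y$ will do. So assume
that no such power is scalar.

Choose $M\ge1$ such that no quotient of distinct eigenvalues of $g^M$ is a root
of unity. For $0\le r<M$ write $g^{r+Mj}=\sum_\la P_{r,\la}(j)\la^j$, where
$\la$ runs over these eigenvalues and the $P_{r,\la}$ are matrix polynomials.
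Each $P_{r,\la}$ takes a non-scalar value. This is clear if there is only one
eigenvalue, and otherwise $P_{r,\la}(0)$ is singular and non-zero. So we may
choose $y$ such that no polynomial $(y^{-1}P_{r,\la}\,y)_{n1}$ is zero. For
$j\ge0$ we have $\|g^{r+Mj}\|\le C\max|\la|^j$, with $C$ constant. Thus
Lemma~\ref{lem:SML} gives~\eqref{eq:bound} for all large positive $m$. Inverting
the bases gives it for all large negative $m$.

These inequalities persist for all $y'$ in some neighbourhood of $y$, because
$\|A^{y'}-A^y\|<c\|A\|$ for all $A\ne0$ once $y'$ is close to $y$. Such a
neighbourhood is Zariski dense in $\GL_n$. So we can also make the left hand
side of~\e\-\kern0pt\relax
(\ref{eq:bound}) non-zero for the finitely many remaining $m\ne0$, and then
decrease $c$.
\end{proof}

We finish with a version of the ping-pong argument of Tits \cite{Ti}.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
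By Proposition~\ref{prop:trdeg} we may assume that $k$ is countable of
characteristic~0. Let $C_1,C_2,\ldots$ be the non-central classes of $\GL_n(k)$.
Let $\eta_i$ be the column with entries $1,i,\ldots,i^{n-1}$, and $\xi_i$ the
row of coefficients of $(x-i)^{n-1}$, so that $\xi_i\eta_j=(j-i)^{n-1}$. Then
$\eta_i\xi_i$ is conjugate to $E$ under $\GL_n(\QQ)$, and this group preserves
the norm. By Lemma~\ref{lem:contract} there is $g_i\in C_i$ such that every
non-scalar power of $g_i$ has a scalar multiple reducing to $\eta_i\xi_i$ over
the residue field.

Let $H$ be generated by the scalars and the $g_i$. It is conjugately dense. Any
non-scalar element of $H$ is a scalar multiple of a product
$g_{i_1}^{m_1}\cdots g_{i_r}^{m_r}$ with non-scalar factors and distinct
consecutive indices. As $\xi_i\eta_j\ne0$ for $i\ne j$, it has a scalar multiple
reducing to the rank~1 matrix $\eta_{i_1}\xi_{i_r}$. No element of $\GL_n(\QQ)$
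has this property, so $H\ne\GL_n(k)$.

Finally, the $n^2$ matrices $\eta_i\xi_j$ with $1\le i\le n<j\le2n$ are linearly
independent in characteristic~0. Hence so are the corresponding products
$g_ig_j$, and $H$ is absolutely irreducible.
\end{proof}

\end{document}
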